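\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\ee}{\mathrm{e}}

\title[Persistent oscillations under nonlinear damping]{On the persistence of oscillations for the 1D wave equation with nonlinear damping on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $u_{tt}-u_{xx}+|u_t|^{p-1}u_t=0$ on the real line, with compactly supported data of any size whose slope and velocity are bounded. We prove that all solutions tend to zero if and only if $p\le 2$. For $p>2$ every solution approaches a profile that is periodic in the variables $\ln\ln(t\pm x)$, and generic solutions oscillate forever with an amplitude that does not decay. In the same range the sharp decay rate of the energy is $t^{-1/(p-1)}/\ln t$, with a coefficient that is periodic in $\ln\ln t$. The proofs rest on a monotone integral equation for the traces of the diagonal variables at $x=0$.
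\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of solutions to the Cauchy problem
\begin{equation}\label{wave}
\begin{cases}
u_{tt}-u_{xx}+g(u_t)=0, & x\in\R,\ t\ge0,\\
(u,u_t)(0,\cdot)=(u_0,u_1), &
\end{cases}
\end{equation}
where
\[
g(r)=|r|^{\alpha}r,\qquad \alpha=p-1>0 .
\]
The data belong to the space $\X$ of compactly supported pairs in $W^{1,\infty}(\R)\times L^\infty(\R)$. The diagonal variables $a=(u_t-u_x)/2$ and $b=-(u_t+u_x)/2$ satisfy $u_t=a-b$, $u_x=-(a+b)$ and the $2\times2$ system
\begin{equation}\label{sys}
\begin{cases}
a_t+a_x=-\frac12\, g(a-b),\\[1mm]
b_t-b_x=\frac12\, g(a-b).
\end{cases}
\end{equation}
The energy
\[
E(t)=\frac12\int_\R (u_t^2+u_x^2)\,dx=\int_\R(a^2+b^2)\,dx
\]
is non-increasing. Without damping, $u(t,x)$ is eventually equal to $\frac12\int u_1$ at each point $x$. A linear damping drives $u$ to zero uniformly \cite{Mats}, and so does a defocusing term $|u|^{p-1}u$ for every $p>1$, see \cite{LT,WeiY}.

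For nonlinear damping in $\R^n$, the rate of decay of the energy is a long-standing problem. Mochizuki and Motai \cite{MM} proved a logarithmic rate for $1<p\le 1+2/n$, and Todorova and Yordanov \cite{TY} a power rate for $n\ge3$ and $1<p\le (n+2)/(n+1)$. The closest work to ours is that of Wakasa and Yordanov \cite{WY}, who obtained a power upper bound, with exponent below $1/2$, for \eqref{wave} with compactly supported data. We refer to \cite{CSZ} for the system form of the equation and to \cite{Rec} for a recent account. On a bounded interval the equation has been studied in the $L^q$ framework, see \cite{Har,CKMM} and, for linear damping, \cite{AA}. As far as we know, neither the exact rate of $E(t)$ nor the limit behavior of $u$ has been determined for \eqref{wave}.

We address both questions:

\smallskip
- for $p>2$ we find the asymptotic profile of every solution and the exact behavior of its energy (Theorem~\ref{th1}), and we show that generic solutions have no limit (Theorem~\ref{th2});

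- for $1<p\le2$ we show that every solution tends to zero uniformly (Theorem~\ref{th3}), so that the threshold $p=2$ is sharp.

\subsection{Main results}
We fix bounded Borel representatives $a_0,b_0$ of the initial values of $a,b$, vanishing outside an interval $[-R,R]$.

\begin{definition}
A solution of \eqref{sys} is a pair of bounded Borel functions $a,b$ on $[0,\infty)\times\R$, with initial values $a_0,b_0$, such that each equation holds in integral form along every characteristic of its own family. The corresponding solution of \eqref{wave} is
\[
u(t,x)=\int_x^\infty (a+b)(t,y)\,dy .
\]
\end{definition}

There is exactly one solution, see Proposition~\ref{basic}. The function $u$ is Lipschitz continuous and is the usual finite energy solution of \cite{LS}. For $p>2$ and $t>1$ we set
\[
\omega=\ln\alpha>0,\qquad [y]_t=\min\bigl\{\max\{y,t^{1/\alpha}\},\,t\bigr\}.
\]

\begin{theorem}\label{th1}
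Let $p>2$ and $(u_0,u_1)\in\X$. There is a Lipschitz, $2\omega$-periodic function $F$, with $F'\in BV_{loc}(\R)$, such that the following holds.
\begin{itemize}
\item[\textbf{(a)}] As $t\to\infty$, uniformly in $x\in\R$,
\begin{equation}\label{profile}
u(t,x)=F\bigl(\ln\ln[t-x]_t\bigr)-F\bigl(\ln\ln[t+x]_t+\omega\bigr)+o(1).
\end{equation}
\item[\textbf{(b)}] For a constant $C$ depending on $p$ and on the data,
\begin{equation}\label{Eupper}
E(t)\le \frac{C}{t^{1/\alpha}\ln t},\qquad t\ge2 .
\end{equation}
Moreover, for all $\theta$ outside a countable set and every sequence $t_n$ with $\ln\ln t_n-n\omega\to\theta$,
\begin{equation}\label{Elimit}
\lim_{n\to\infty} t_n^{1/\alpha}(\ln t_n)E(t_n)=\Bigl(\frac2\alpha\Bigr)^{1/\alpha}\frac{\Gamma(1/\alpha)^2}{\Gamma(2/\alpha)}\,\bigl(|F'(\theta)|+|F'(\theta+\omega)|\bigr).
\end{equation}
\end{itemize}
\end{theorem}

In particular, uniformly for $|x|\le t/2$,
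\begin{equation}\label{W}
u(t,x)=W(\ln\ln t)+o(1),\qquad W(\theta)=F(\theta)-F(\theta+\omega).
\end{equation}
Since $W(\theta+\omega)=-W(\theta)$, for every fixed $x$ we have $u(t^{\alpha},x)=-u(t,x)+o(1)$ and
\begin{equation}\label{limsup}
\limsup_{t\to\infty}u(t,x)=-\liminf_{t\to\infty}u(t,x)=\max W .
\end{equation}
The next theorem shows that these oscillations are the rule.

\begin{theorem}\label{th2}
Let $p>2$.
\begin{itemize}
\item[\textbf{(a)}] The data for which $\max W>0$ form an open and dense subset of $\X$ for the norm $\|u_0'\|_{L^1}+\|u_1\|_{L^1}$. Any datum can be moved into this set by adding to $u_1$ a function in $C_c^\infty(\R)$ that is arbitrarily small in $W^{k,1}(\R)$, for any given $k$. For data in this set,
\[
0<\limsup_{t\to\infty}\,t^{1/\alpha}(\ln t)E(t)<\infty .
\]
\item[\textbf{(b)}] Let $(v_0,v_1)\in\X$, and let $W_\varepsilon$ correspond to the data $\varepsilon(v_0,v_1)$. Then
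\[
\liminf_{\varepsilon\to0+}\frac{\max W_\varepsilon}{\varepsilon}\ge\frac12\Bigl|\int_\R v_1\,dx\Bigr| .
\]
\end{itemize}
\end{theorem}

By part (b), a string that is struck gently keeps swinging with at least the displacement of the undamped string, to leading order. Finally, we consider the remaining exponents.

\begin{theorem}\label{th3}
Let $1<p\le2$ and $(u_0,u_1)\in\X$. Then
\[
\|u(t,\cdot)\|_{L^\infty}+\|u_t(t,\cdot)\|_{L^1}+\|u_x(t,\cdot)\|_{L^1}\to0\qquad\text{as }t\to\infty .
\]
If $p<2$, this quantity is $O(t^{-k})$ for some $k=k(p)>0$.
\end{theorem}

\begin{rmk}
(a) For the cubic damping $u_t^3$ we get $u(t^2,x)=-u(t,x)+o(1)$. The sharp energy rate is $1/(\sqrt t\,\ln t)$, and the constant in \eqref{Elimit} equals $\pi$.

\smallskip
(b) Up to $o(1)$, the profile \eqref{profile} is a free wave that vanishes on the curves $|x|=t-t^{1/\alpha}$. The damping thus acts as a pair of receding mirrors. Each reflection stretches the wave and lowers its energy, but preserves its height.

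\smallskip
(c) We do not determine the sharp energy rate for $p\le2$, nor whether $W$ can vanish identically for some nonzero data when $p>2$.
\end{rmk}

Section~\ref{S2} collects the basic properties of \eqref{sys}, and Section~\ref{S3} contains the pointwise bounds. In Section~\ref{S4} we derive an integral equation for the traces at $x=0$ and show that they are asymptotically periodic. Theorems~\ref{th1}, \ref{th2} and \ref{th3} are proved in Sections~\ref{S5}, \ref{S6} and \ref{S7}. A lemma on the integral operator is proved in the Appendix.

\section{Preliminaries}\label{S2}

We use the characteristic coordinates $\xi=(t-x)/4$ and $\eta=(t+x)/4$, and write $a(t,x)$ or $a(\xi,\eta)$ as convenient. The system becomes
\begin{equation}\label{null}
\partial_\eta a=-g(a-b),\qquad \partial_\xi b=g(a-b),\qquad \xi+\eta\ge0 .
\end{equation}
At a fixed time, $|dx|=4|d\xi|=4|d\eta|$. The system is invariant under $(a,b)\mapsto(-a,-b)$, and under the simultaneous exchange of $a$ with $b$ and of $\xi$ with $\eta$. The words ``by symmetry'' refer to these two invariances. We set $r_\pm=\max\{\pm r,0\}$ and
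\[
N(t)=\int_\R(|a|+|b|)\,dx=\int_\R\max\{|u_t|,|u_x|\}\,dx .
\]
The following facts are classical for quasimonotone systems, see \cite{HN,Har}.

\begin{proposition}\label{basic}
Let $\alpha>0$. For data in $\X$ the system \eqref{sys} has a unique solution, and the following holds.
\begin{itemize}
\item[(i)] \emph{(Comparison)} Let $\Omega\subset\{t\ge0\}$ be a closed triangle, and let $\bar a,\bar b\in C^1(\Omega)$ satisfy \eqref{sys} with $\ge$ in place of $=$. Assume that $a\le\bar a$ where the right-moving characteristics enter $\Omega$, and $b\le\bar b$ where the left-moving ones do. Then $a\le\bar a$ and $b\le\bar b$ in $\Omega$.
\item[(ii)] \emph{(Invariant domain)} If $|a|,|b|\le S$ on the base of a backward characteristic triangle, the same holds in the triangle. In particular $a=b=0$ for $|x|>R+t$.
\item[(iii)] \emph{(Entropies)} If $h$ is convex, with left derivative $h'$, then
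\begin{equation}\label{entropy}
\partial_\eta h(a)+\partial_\xi h(b)=-g(a-b)\bigl(h'(a)-h'(b)\bigr)\le0 .
\end{equation}
Hence $N$ is non-increasing, $\int(a+b)\,dx=0$ at all times, and
\begin{equation}\label{flux}
\int_{\{\eta=const.\}}|a|\,d\xi\le N(0),\qquad \int_{\{\xi=const.\}}|b|\,d\eta\le N(0).
\end{equation}
\item[(iv)] \emph{(Stability)} For two solutions, $\int(|a-\tilde a|+|b-\tilde b|)\,dx$ is non-increasing in time and bounds $\|u-\tilde u\|_{L^\infty(\R)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Local existence and uniqueness follow by Picard iteration. Since $g$ is increasing and locally Lipschitz, $(a-\bar a)_+$ grows along its characteristic at a rate at most $C(b-\bar b)_+$, and vice versa. Gronwall's lemma gives (i). Comparison with the constant solutions $\pm(S,S)$ gives (ii) and global existence.

The identity \eqref{entropy} is the chain rule. The rest of (iii) follows by taking $h(r)=r$ or $h(r)=|r|$ and integrating over strips or over backward characteristic triangles. Finally, the monotonicity of $g$ gives $\partial_\eta|a-\tilde a|+\partial_\xi|b-\tilde b|\le0$, which implies (iv).
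\end{proof}

\section{Invariant domains and pointwise bounds}\label{S3}

In this section $\alpha\ge1$, and $\Lambda\ge1$ is a number such that
\begin{equation}\label{Lambda}
\sup_x\,(1+|x|)\bigl(|a_0(x)|+|b_0(x)|\bigr)\le\Lambda,\qquad N(0)\le\Lambda .
\end{equation}
All constants depend only on $\alpha$ and $\Lambda$. Their independence of $R$ will be needed in Section~\ref{S6}.

We obtain decay in $L^\infty$ by iterating a contraction of the invariant domain, as Amadori and Aqel \cite{AA} did for linear damping on an interval. Here the contraction comes from the bound \eqref{flux}.

\begin{lemma}\label{contract}
There are $q\in(0,1)$ and $C>0$ with the following property. If $0<S\le\Lambda$ and $|a|,|b|\le S$ at time $t_0$, then $|a|,|b|\le qS$ for $t\ge t_0+CS^{-\alpha}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to bound $a$ from above. Consider a segment $\xi=const.$ contained in $\{t\ge t_0\}$, whose length in the variable $\eta$ is
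\[
l=4\Lambda/S+(4/S)^\alpha\le CS^{-\alpha}.
\]
By \eqref{flux}, the part $G$ of the segment where $b>S/2$ has measure $|G|\le2\Lambda/S$. The function $y=S-a\ge0$ satisfies $y'=g(S-b-y)$. Hence, wherever $y\le S/4$,
\[
y'\ge-(S/4)^\alpha y\quad\text{on }G,\qquad y'\ge(S/4)^{1+\alpha}\quad\text{outside }G .
\]
If $y<S/4$ on the whole segment, its final value is at least $(S/4)^{1+\alpha}(l-2|G|)\ge S/4$, a contradiction. So there is a last point where $y\ge S/4$. Integrating from that point, we see that the final value of $y$ is at least
\[
\frac S4\exp\bigl(-(S/4)^\alpha|G|\bigr)\ge\frac S4\exp(-2\Lambda^\alpha).
\]
The claim follows with $q=1-\frac14\exp(-2\Lambda^\alpha)$.
\end{proof}

\begin{proposition}\label{pointwise}
In the whole half-plane $t\ge0$,
\begin{equation}\label{P}
|a|\le\frac{C}{1+|\xi|+|\eta|^{1/\alpha}},\qquad |b|\le\frac{C}{1+|\eta|+|\xi|^{1/\alpha}} .
\end{equation}
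\end{proposition}

\begin{proof}
Lemma~\ref{contract}, applied with $S=q^j\Lambda$ for $j=0,1,\dots$, gives $|a|+|b|\le C(1+t)^{-1/\alpha}$. For $|x|\ge2t$, Proposition~\ref{basic}(ii) and \eqref{Lambda} give $|a|+|b|\le C/(1+|x|)$. Therefore
\begin{equation}\label{cap}
|a|+|b|\le C(1+|\xi|+|\eta|)^{-1/\alpha}.
\end{equation}
Next, \eqref{null} implies
\begin{equation}\label{absa}
\partial_\eta|a|\le g(|b|-|a|)\le|b|^{1+\alpha}.
\end{equation}
By \eqref{cap}, the right-hand side is at most $C|b|/(1+|\xi|)$. We integrate from $t=0$, where $x=-4\xi$, and use \eqref{Lambda} and \eqref{flux}. This gives $|a|\le C/(1+|\xi|)$, which together with \eqref{cap} is the first bound. The second follows by symmetry.
\end{proof}

Now let $\alpha>1$ and $w=(|\xi|+\eta^{1/\alpha})^{-1}$. In the region $\eta\ge\max\{1,|\xi|\}$, which lies in $\{x\ge0\}$, we have $|a|\le Cw$ and $|b|\le C/\eta\le Cw$. In that region, therefore,
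\begin{equation}\label{decouple}
|g(a-b)-g(a)|\le C\,\frac{w^\alpha}{\eta},\qquad\text{where}\quad \int_\R\frac{w^\alpha}{\eta}\,d\xi=C\eta^{-2+1/\alpha}.
\end{equation}

\section{A reduced equation for the traces}\label{S4}

In this section and the next one $\alpha>1$, and constants may depend on the data. The traces of the solution on the line $x=0$ are
\[
A(\xi)=a(\xi,\xi),\qquad B(\eta)=b(\eta,\eta),\qquad \xi,\eta>0 .
\]
By \eqref{P}, $|A(\xi)|+|B(\xi)|\le C/(1+\xi)$.

\subsection{The reflection law}
The flow of the equation $z'=-g(z)$ is
\[
\Phi_\tau z=z\,(1+\alpha\tau|z|^\alpha)^{-1/\alpha}.
\]
For $\tau,\tau'\ge0$ and $\lambda>0$ it satisfies
\begin{equation}\label{flow}
\begin{gathered}
|\Phi_\tau z|\le\min\{|z|,\tau^{-1/\alpha}\},\qquad |\Phi_\tau z-\Phi_{\tau'}z|\le|\tau-\tau'|\,|z|^{1+\alpha},\\
\Phi_{\lambda^\alpha}(z/\lambda)=\lambda^{-1}\Phi_1z .
\end{gathered}
\end{equation}
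Approximating a wave front by an ordinary differential equation along characteristics is a standard device, see for instance \cite{KMS}. Here we also need the wave that the front sends backward. Set
\[
\gamma=\frac{\alpha+1}2,\qquad \delta=\frac{\alpha-1}{\alpha(\alpha+1)},\qquad \Delta(\xi,\eta)=\min\{\eta^{-1/\alpha},\xi^{-\gamma}\}.
\]
Then $1<\gamma<\alpha$, $0<\delta<\min\{1/\alpha,\,1-1/\alpha\}$ and
\begin{equation}\label{intDelta}
\int_0^\infty\Delta(\xi,\eta)\,d\xi=C\eta^{-\delta}.
\end{equation}

\begin{lemma}\label{front}
For $\eta\ge1$, $0<\xi\le\eta$ and $\eta\le\tau\le\eta+\xi$,
\[
|a(\xi,\eta)-\Phi_\tau A(\xi)|\le C\Delta(\xi,\eta).
\]
The symmetric estimate holds for $b$ and $B$.
\end{lemma}

\begin{proof}
Both terms on the left are $O(\eta^{-1/\alpha})$. It remains to prove the bound $C\xi^{-\gamma}$ for $\xi\ge1$. Let $z(\eta)=\Phi_{\eta-\xi}A(\xi)$, so that $z=a$ at $\eta=\xi$. Since $g$ is increasing, $\partial_\eta|a-z|\le|g(a-b)-g(a)|$. By \eqref{decouple},
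\[
|a-z|\le C\int_\xi^\infty\min\{\xi^{-\alpha},\eta^{-1}\}\,\frac{d\eta}\eta\le C\xi^{-\alpha}(1+\ln\xi)\le C\xi^{-\gamma}.
\]
Finally, $|z-\Phi_\tau A(\xi)|\le2\xi|A(\xi)|^{1+\alpha}\le C\xi^{-\alpha}$ by \eqref{flow}.
\end{proof}

\begin{proposition}\label{reflect}
As $\eta\to\infty$,
\begin{equation}\label{law}
B(\eta)=\int_0^\infty g\bigl(\Phi_\eta A(\xi)\bigr)\,d\xi+O(\eta^{-1-\delta}),
\end{equation}
and the same holds with $A$ and $B$ exchanged.
\end{proposition}

\begin{proof}
The solution vanishes for $\xi<-R/4$. Hence, for large $\eta$,
\[
B(\eta)=\int_{-R/4}^\eta g(a-b)\,d\xi .
\]
The interval $[-R/4,0]$ contributes $O(\eta^{-1-1/\alpha})$. On $[0,\eta]$ we replace $g(a-b)$ by $g(a)$, with an error $O(\eta^{-2+1/\alpha})$ by \eqref{decouple}. Next, Lemma~\ref{front} gives $|g(a)-g(\Phi_\eta A)|\le C\eta^{-1}\Delta$, whose integral is $O(\eta^{-1-\delta})$. Lastly, $\int_\eta^\infty|A|^{1+\alpha}d\xi=O(\eta^{-\alpha})$. All these errors are $O(\eta^{-1-\delta})$.
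\end{proof}

\subsection{The reflection operator}
We pass to logarithmic variables and define the bounded functions
\[
\mu^+(\ell)=\ee^\ell A(\ee^\ell),\qquad \mu^-(\ell)=\ee^\ell B(\ee^\ell),\qquad \ell\in\R .
\]
In \eqref{law} we put $\eta=\ee^{\alpha L}$ and $\xi=\ee^\ell$, multiply by $\alpha\eta$ and use the last identity in \eqref{flow}. We obtain, as $L\to\infty$,
\begin{equation}\label{reduced}
\boxed{\ \alpha\,\mu^\mp(\alpha L)=(\T\mu^\pm)(L)+O(\ee^{-\alpha\delta L})\ }
\end{equation}
where
\begin{equation}\label{defT}
(\T f)(L)=\int_\R K\bigl(f(\ell),\ell-L\bigr)\,d\ell,\qquad K(m,y)=\alpha\,\ee^y g\bigl(\Phi_1(m\ee^{-y})\bigr).
\end{equation}
Although it is nonlinear, $\T$ has the main properties of an average over intervals of length one.

\begin{lemma}\label{operator}
Let $f,\tilde f$ be Borel functions on $\R$ with $|f|,|\tilde f|\le M$. Then $\T f\in C^1(\R)$ and:
\begin{itemize}
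\item[(i)] $\inf f\le\T f\le\sup f$;
\item[(ii)] $\tv\,\T f\le\tv f$;
\item[(iii)] if $D\ge1$ and $|f-\tilde f|\le\ee^{-D}$ on $[L-D,L+D]$, then
\[
|(\T f-\T\tilde f)(L)|+|(\T f-\T\tilde f)'(L)|\le C(\alpha,M)\,\ee^{-D/2}.
\]
\end{itemize}
\end{lemma}

The proof is given in Appendix~\ref{App}.

\subsection{The periodic limit}
By \eqref{reduced}, each reflection averages the trace and then dilates it by the factor $\alpha$. After $n$ reflections the averaging acts on a relative length $\alpha^{-n}$, and these lengths are summable. This is the reason for the following result.

\begin{proposition}\label{periodic}
For $L\ge1$ one has $|\mu^\pm(L)|\le C/L$. There are a countable set $Z=Z+\omega$ and a $2\omega$-periodic function $\varphi\in BV_{loc}(\R)$, continuous at each point outside $Z$, with the following property. If $\theta\notin Z$ and $\ln L_n-n\omega\to\theta$, then
\begin{equation}\label{mulimit}
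L_n\mu^+(L_n)-\varphi(\theta+n\omega)\to0,\qquad L_n\mu^-(L_n)-\varphi(\theta+(n+1)\omega)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Define $\nu^\mp(L)=\alpha^{-1}(\T\mu^\pm)(L/\alpha)$. These functions are bounded and of class $C^1$. By \eqref{reduced},
\begin{equation}\label{numu}
|\nu^\pm(L)-\mu^\pm(L)|\le C\ee^{-\delta L},\qquad L\ge0 .
\end{equation}
Let $s_n$ be the sign $+$ for $n$ even and $-$ for $n$ odd, and set
\[
\psi_n(z)=\alpha^n\nu^{s_n}(\alpha^nz),\qquad z>0 .
\]
Then
\begin{equation}\label{psi}
\psi_{n+1}(z)=\alpha^n(\T\mu^{s_n})(\alpha^nz),\qquad \psi_{n+2}(z)=\alpha^2\psi_n(\alpha^2z).
\end{equation}
For a closed interval $J$, let $J^r$ denote its closed $r$-neighborhood. Put $d_n=\alpha^{-n/2}$ and $r_n=\sum_{j\ge n}d_j$.

\medskip
$\bullet$\quad\textbf{One reflection.} Fix a compact interval $I\subset(0,\infty)$ and let $J^{d_n}\subset I$. Let $f$ be the continuous function that equals $\nu^{s_n}$ on $\alpha^nJ^{d_n}$ and is constant on each side of this interval. Put $D=\alpha^nd_n=\alpha^{n/2}$. By \eqref{numu}, if $n$ is large in terms of $I$, then $|f-\mu^{s_n}|\le\ee^{-D}$ on $[L-D,L+D]$ for every $L\in\alpha^nJ$. Lemma~\ref{operator}(iii) and \eqref{psi} give
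\[
\bigl\|\psi_{n+1}-\alpha^n(\T f)(\alpha^n\,\cdot\,)\bigr\|_{C^1(J)}\le C\alpha^{2n}\ee^{-D/2}=o(d_n).
\]
We apply Lemma~\ref{operator}(i),(ii) to $f$. There is $n_I$, independent of $J$, such that for $n\ge n_I$
\[
\inf_{J^{d_n}}\psi_n-d_n\le\psi_{n+1}\le\sup_{J^{d_n}}\psi_n+d_n\ \text{ on }J,\qquad \tv_J\,\psi_{n+1}\le\tv_{J^{d_n}}\psi_n+d_n .
\]

\medskip
$\bullet$\quad\textbf{Iteration.} For $m\ge n\ge n_I$ and $J^{r_n}\subset I$ it follows that
\begin{equation}\label{trap}
\inf_{J^{r_n}}\psi_n-r_n\le\psi_m\le\sup_{J^{r_n}}\psi_n+r_n\ \text{ on }J,\qquad \tv_J\,\psi_m\le\tv_{J^{r_n}}\psi_n+r_n .
\end{equation}
Keeping $n$ fixed, we see that the $\psi_m$ are uniformly bounded, and have uniformly bounded variation, on every compact subinterval of $(0,\infty)$. The bound on $[1,\alpha^2]$ and \eqref{numu} give $|\mu^\pm(L)|\le C/L$.

\medskip
$\bullet$\quad\textbf{Convergence.} Along a subsequence $n_j$, the measures $|\psi_{n_j}'|\,dz$ converge weakly$^*$ to a Radon measure $\mathfrak m$ on $(0,\infty)$. Suppose that $z$ is not an atom of $\mathfrak m$, and let $\varepsilon>0$. Choose $r\in(0,z/2)$ such that $I=[z-2r,z+2r]$ satisfies $\mathfrak m(I)<\varepsilon$. Then choose $j$ so large that $n_j\ge n_I$, $\tv_I\,\psi_{n_j}<\varepsilon$ and $r_{n_j}<\min\{r,\varepsilon\}$.

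By \eqref{trap}, all the values taken on $[z-r,z+r]$ by all the $\psi_m$ with $m\ge n_j$ lie in one interval of length $3\varepsilon$. Hence there is a number $\Psi(z)$ such that, along the whole sequence,
\[
\psi_m(z_m)\to\Psi(z)\qquad\text{whenever }z_m\to z .
\]
On the complement of the atoms, $\Psi$ is continuous and has locally bounded variation.

Let $Z$ be the set of $\theta$ such that $\ee^{\theta+k\omega}$ is an atom for some integer $k$. Define $\varphi(\theta)=\ee^\theta\Psi(\ee^\theta)$ for $\theta\notin Z$, and extend $\varphi$ to $Z$ by right limits. By the second identity in \eqref{psi}, $\varphi$ has period $2\omega$. Finally, let $L_n=\alpha^nz_n$ with $z_n\to\ee^\theta$ and $\theta\notin Z$. Then
\[
L_n\nu^{s_n}(L_n)=z_n\psi_n(z_n)\to\varphi(\theta),\qquad L_n\nu^{s_{n-1}}(L_n)=\alpha z_n\psi_{n-1}(\alpha z_n)\to\varphi(\theta+\omega).
\]
Together with \eqref{numu}, this is \eqref{mulimit}.
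\end{proof}

By dominated convergence, \eqref{mulimit} implies that, as $\theta\to\infty$,
\begin{equation}\label{muL1}
\int_{\theta-\omega}^{\theta}\Bigl(|\ee^\sigma\mu^+(\ee^\sigma)-\varphi(\sigma)|+|\ee^\sigma\mu^-(\ee^\sigma)-\varphi(\sigma+\omega)|\Bigr)d\sigma\to0 .
\end{equation}

\section{Proof of Theorem~\ref{th1}}\label{S5}

Let $F$ be a primitive of $4\varphi$, and let $s=t/2=\xi+\eta$ be large. For $\xi\ge s^{1/(2\alpha)}$, Proposition~\ref{periodic} gives $|A(\xi)|+|B(\xi)|\le C/(\xi\ln s)$. For smaller $\xi$ we have $\xi\ln s\le Cs^{1/\alpha}$. Hence, by \eqref{flow},
\begin{equation}\label{dom}
|\Phi_sA(\xi)|+|\Phi_sB(\xi)|\le\frac{C}{s^{1/\alpha}+\xi\ln s},\qquad \xi>0 .
\end{equation}

\textbf{(a)} We claim that, as $s\to\infty$,
\begin{equation}\label{L1}
\begin{aligned}
&\int_\R\Bigl|a(\xi,s-\xi)-\mathbf 1_{[s^{1/\alpha},s]}(\xi)\frac{\varphi(\ln\ln\xi)}{\xi\ln\xi}\Bigr|\,d\xi\to0,\\
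&\int_\R\Bigl|b(s-\eta,\eta)-\mathbf 1_{[s^{1/\alpha},s]}(\eta)\frac{\varphi(\ln\ln\eta+\omega)}{\eta\ln\eta}\Bigr|\,d\eta\to0 .
\end{aligned}
\end{equation}
The two proofs are the same, and we give the first. The integrand vanishes outside $[-R/4,s+R/4]$, and the interval $[-R/4,0]$ contributes $O(s^{-1/\alpha})$.

For $s/2\le\xi\le s+R/4$ we use \eqref{absa}, then Lemma~\ref{front} for $b$ together with \eqref{intDelta}, and then \eqref{dom}:
\[
|a(\xi,s-\xi)|\le\int_{-R/4}^\xi|b(\xi,\eta)|^{1+\alpha}d\eta\le\int_0^\infty|\Phi_\xi B(\eta)|^{1+\alpha}d\eta+C\xi^{-1-\delta}\le\frac C{\xi\ln\xi}.
\]
So this interval contributes $O(1/\ln s)$.

On $[0,s/2]$, Lemma~\ref{front} with $\tau=s$ allows us to replace $a$ by $\Phi_sA$, with an error $O(s^{-\delta})$ in $L^1$. By \eqref{dom} and \eqref{flow},
\[
\int_0^{s^{1/\alpha}}|\Phi_sA|\,d\xi\le C\frac{\ln\ln s}{\ln s},\qquad \int_{s^{1/\alpha}}^\infty|\Phi_sA-A|\,d\xi\le s\int_{s^{1/\alpha}}^\infty|A|^{1+\alpha}d\xi\le\frac C{(\ln s)^{1+\alpha}} .
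\]
It remains to compare $A$ with $\varphi(\ln\ln\xi)/(\xi\ln\xi)$ on $[s^{1/\alpha},s/2]$. The substitution $\sigma=\ln\ln\xi$ reduces this to \eqref{muL1}, and \eqref{L1} is proved.

Let $\theta=\ln\ln s$. Since $\int(a+b)\,dx=0$, \eqref{L1} gives
\[
\bigl(F(\theta)-F(\theta-\omega)\bigr)+\bigl(F(\theta+\omega)-F(\theta)\bigr)\to0 .
\]
The left-hand side is the constant $\int_0^{2\omega}F'$, so $F$ is $2\omega$-periodic. Integrating \eqref{L1} over the half-line to the right of $x$, we find, uniformly in $x$,
\[
u(t,x)=\bigl(F(\ln\ln[\xi]_s)-F(\theta-\omega)\bigr)+\bigl(F(\theta+\omega)-F(\ln\ln[\eta]_s+\omega)\bigr)+o(1).
\]
The two middle terms cancel. The ratios $[\xi]_s/[t-x]_t$ and $[\eta]_s/[t+x]_t$ lie between positive constants, so the corresponding double logarithms differ by $O(1/\ln t)$. This proves \eqref{profile}.

\medskip
\textbf{(b)} We split $\int a^2d\xi$ in the same way. The ranges $\xi\le0$ and $\xi\ge s/2$ contribute $O(s^{-2/\alpha})$ and $O(s^{-1})$. On $[0,s/2]$ we have $|a^2-(\Phi_sA)^2|\le Cs^{-1/\alpha}\Delta(\xi,s)$. The same holds for $b$, and therefore
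\begin{equation}\label{Ered}
E(t)=4\int_0^\infty\bigl((\Phi_sA)^2+(\Phi_sB)^2\bigr)\,d\xi+O(s^{-1/\alpha-\delta}).
\end{equation}
Now \eqref{Eupper} follows from \eqref{dom}.

To compute the limit, put $L=(\ln s)/\alpha$ and $\xi=\ee^Ly/L$. By \eqref{flow},
\[
\int_0^\infty(\Phi_sA)^2d\xi=\frac{\ee^{-L}}L\int_0^\infty\Bigl(\Phi_1\frac{L\mu^+(\ell)}y\Bigr)^2dy,\qquad \ell=L+\ln\frac yL ,
\]
and likewise for $B$ and $\mu^-$. By \eqref{dom}, the last integrand is at most $C(1+y)^{-2}$.

Let $\ln\ln t_n-n\omega\to\theta\notin Z$. For fixed $y$ we have $\ell/L\to1$ and $\ln\ell-(n-1)\omega\to\theta$. By \eqref{mulimit}, along each parity of $n$ the quantities $L\mu^\pm(\ell)$ tend to $\varphi(\theta)$ and $\varphi(\theta+\omega)$, in one order or the other. Moreover, for $m\in\R$,
\[
\int_0^\infty\Bigl(\Phi_1\frac my\Bigr)^2dy=|m|\int_0^\infty\frac{dy}{(y^\alpha+\alpha)^{2/\alpha}}=|m|\,\alpha^{-1-1/\alpha}\,\frac{\Gamma(1/\alpha)^2}{\Gamma(2/\alpha)} .
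\]
Since $\ee^{-L}/L\sim\alpha\,(2/t)^{1/\alpha}/\ln t$ and $F'=4\varphi$ outside $Z$, dominated convergence in \eqref{Ered} gives \eqref{Elimit}. \qed

\section{Proof of Theorem~\ref{th2}}\label{S6}

We must exclude that the positive and the negative waves cancel completely. To this end we follow the first Fourier coefficient of $F'$ back in time.

\subsection{An almost conserved quantity}
Define
\[
\chi(y)=\exp\Bigl(\frac{i\pi}\omega\ln\ln(\ee+|y|)\Bigr),\qquad \I(t)=\int_\R\bigl(\chi(\xi)\,a-\chi(\eta)\,b\bigr)\,dx .
\]
By \eqref{sys},
\begin{equation}\label{dI}
\I(0)=\int_\R\chi(x/4)\,u_1\,dx,\qquad \I'(t)=-\frac12\int_\R\bigl(\chi(\xi)+\chi(\eta)\bigr)g(u_t)\,dx .
\end{equation}
The weight $\chi(\xi)+\chi(\eta)$ is small near the two mirrors, where the damping is concentrated.

\begin{lemma}\label{almost}
The limit $\I_\infty=\lim_{t\to\infty}\I(t)$ exists and satisfies $|\I_\infty|\le2\max W$. Under \eqref{Lambda},
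\begin{equation}\label{Irate}
|\I(t)-\I_\infty|\le C(\ln t)^{-1/2},\qquad t\ge t_* ,
\end{equation}
where $C$ and $t_*$ depend only on $\alpha$ and $\Lambda$.
\end{lemma}

\begin{proof}
From \eqref{L1} and an integration by parts we obtain
\[
\I_\infty=\int_0^{2\omega}\ee^{i\pi\theta/\omega}F'(\theta)\,d\theta=-\frac{i\pi}\omega\int_0^\omega\ee^{i\pi\theta/\omega}W(\theta)\,d\theta .
\]
Since $W$ is real, the modulus of the last integral equals $\int_0^\omega\cos(\pi\theta/\omega-\theta_0)W\,d\theta$ for some $\theta_0$. This is at most $(2\omega/\pi)\max|W|$, and $\max|W|=\max W$.

To prove \eqref{Irate}, let $\beta=\sqrt\alpha$, let $T$ be large and let $D=\sqrt{\ln T}$. We claim that
\begin{equation}\label{window}
\int_T^{T^\beta}\!\!\int_{-\eta}^{\eta}|\chi(\xi)+\chi(\eta)|\,|g(a-b)|\,d\xi\,d\eta\le\frac CD .
\end{equation}
We use only \eqref{flux} and the bounds of Section~\ref{S3}, so the constants depend only on $\alpha$ and $\Lambda$. Let $\Sigma$ be the part of the domain where $\ee^{-D}\le|\xi|\eta^{-1/\alpha}\le\ee^D$.

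Outside $\Sigma$ we use $|g(a-b)|\le Cw^{1+\alpha}$. The inner integral is then at most $C\ee^{-D}/\eta$, and the total is at most $CD^2\ee^{-D}\le C/D$.

In $\Sigma$ we have $|\ln\ln(\ee+\eta)-\ln\ln(\ee+|\xi|)-\omega|\le CD/\ln T$, and hence $|\chi(\xi)+\chi(\eta)|\le C/D$. Moreover $|\xi|\le\ee^DT^{1/\beta}\le T$ in $\Sigma$. By \eqref{null},
\[
|g(a-b)|\le-\partial_\eta|a|+2\,|g(a-b)-g(a)| .
\]
We integrate this over $|\xi|\le T\le\eta$ and use \eqref{flux} and \eqref{decouple}:
\[
\iint_\Sigma|g(a-b)|\,d\xi\,d\eta\le\int_{-T}^T|a(\xi,T)|\,d\xi+C\int_T^\infty\eta^{-2+1/\alpha}d\eta\le C .
\]
This proves \eqref{window}.

The domains in \eqref{window} with $T=(t/4)^{\beta^j}$, $j\ge0$, cover the part of $\{x\ge0\}$ after time $t$. Their contributions add up to at most $C(\ln t)^{-1/2}\sum_j\beta^{-j/2}$. The region $x\le0$ is symmetric, so \eqref{Irate} follows from \eqref{dI}.
\end{proof}

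\subsection{Long waves}
\begin{lemma}\label{long}
Let $(u_0,u_1),(v_0,v_1)\in\X$. For $0<\lambda\le1$ let $u^\lambda$ be the solution with data
\[
u_0(x)+v_0(\lambda x),\qquad u_1(x)+\lambda v_1(\lambda x),
\]
and let $\I^\lambda$ be the corresponding functional. Then, as $\lambda\to0$,
\[
\I^\lambda_\infty=\I_\infty+\chi(1/\lambda)\int_\R v_1\,dx+o(1).
\]
\end{lemma}

\begin{proof}
The perturbation of $(a_0,b_0)$ has size $O(\lambda)$ and is supported in $|x|\le C/\lambda$. Hence \eqref{Lambda} holds with $\Lambda$ independent of $\lambda$. By dominated convergence,
\[
\I^\lambda(0)-\I(0)=\int_\R\chi\Bigl(\frac y{4\lambda}\Bigr)v_1(y)\,dy=\chi(1/\lambda)\int_\R v_1\,dy+o(1).
\]
Fix $t_1\ge t_*$. For $t\le t_1$, Gronwall's lemma gives $|u^\lambda_t-u_t|\le C(t_1)\lambda$. Also, $u_t$ vanishes for $|x|>R+t_1$, and $\|u_t^\lambda\|_{L^1}\le\Lambda$. Therefore
\[
\int_\R|g(u^\lambda_t)-g(u_t)|\,dx\le C(t_1)(\lambda+\lambda^\alpha),\qquad t\le t_1 .
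\]
By \eqref{dI}, the difference $\I^\lambda-\I$ changes by $o(1)$ on $[0,t_1]$. By \eqref{Irate}, it changes by at most $C(\ln t_1)^{-1/2}$ between $t_1$ and $\infty$, uniformly in $\lambda$. We let $\lambda\to0$ and then $t_1\to\infty$.
\end{proof}

We can now prove the two parts of Theorem~\ref{th2}.

\medskip
\textbf{(a)} By \eqref{limsup} and Proposition~\ref{basic}(iv), $\max W$ is a Lipschitz function of the data in the given norm. So the set where it is positive is open.

Suppose that $\max W=0$. Then $\I_\infty=0$ by Lemma~\ref{almost}. Take $v_0=0$ and any $v_1\in C_c^\infty(\R)$ with $\int v_1\ne0$. By Lemma~\ref{long}, $\I_\infty^\lambda\ne0$ for small $\lambda$, so the perturbed data have $\max W>0$. The norm of $\lambda v_1(\lambda\,\cdot)$ in $W^{k,1}$ is at most that of $v_1$, which can be chosen arbitrarily small. This proves density.

Finally, if $\max W>0$ then $F'\neq0$ on a set of positive measure. The statement on the energy follows from Theorem~\ref{th1}(b).

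\medskip
\textbf{(b)} Let $u$ have data $\varepsilon(v_0,v_1)$ and put $\lambda=\varepsilon^{\alpha/(\alpha-1)}$. The function
\[
u^\lambda(t,x)=\lambda^{1/\alpha-1}u(\lambda t,\lambda x)=\varepsilon^{-1}u(\lambda t,\lambda x)
\]
solves \eqref{wave} with data $(v_0(\lambda x),\lambda v_1(\lambda x))$. We apply \eqref{limsup}, Lemma~\ref{almost}, and Lemma~\ref{long} with $u_0=u_1=0$:
\[
\frac{\max W_\varepsilon}\varepsilon=\limsup_{t\to\infty}u^\lambda(t,0)\ge\frac12|\I^\lambda_\infty|=\frac12\Bigl|\int_\R v_1\,dx\Bigr|+o(1).
\]
This proves (b). \qed

\section{Proof of Theorem~\ref{th3}}\label{S7}

It is enough to prove the statements for $N(t)$. Since $\int(a+b)\,dx=0$, we have
\begin{equation}\label{half}
\int_\R(a_++b_+)\,dx=\int_\R(a_-+b_-)\,dx=\frac12N(t).
\end{equation}
By \eqref{entropy},
\begin{equation}\label{cancel}
\partial_\eta a_++\partial_\xi b_+=-d,\qquad d=g(a-b)\bigl(\mathbf 1_{a>0}-\mathbf 1_{b>0}\bigr)\ge0 .
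\end{equation}
In particular, $d$ is integrable over the half-plane.

\subsection{The case $p=2$}
Assume by contradiction that $N(t)\ge N_\infty>0$ for all $t$. Checking the four possible signs of $(a,b)$, we find
\begin{equation}\label{gain}
\partial_\eta a_+\ge g(b_+-a_+)-d\ge\tfrac12b_+^2-a_+^2-d .
\end{equation}
We replace $(a,b)$ by the rescaled solution $T(a,b)(T\xi,T\eta)$ and let $T\to\infty$. In the region $\xi+\eta\ge1$ the rescaled solution is bounded uniformly in $T$, by \eqref{P}. It vanishes unless $\xi,\eta\ge-1$, and the integral of $d$ over this region is $o(1)$.

Let $c$ denote positive constants independent of $T$. On any segment of length at most $5$ in this region, \eqref{gain} gives
\begin{equation}\label{gain2}
a_+(\xi,\eta_2)\ge c\Bigl(a_+(\xi,\eta_1)+\int_{\eta_1}^{\eta_2}b_+^2\,d\eta\Bigr)-\int_{\eta_1}^{\eta_2}d\,d\eta .
\end{equation}
The symmetric inequality holds for $b_+$. By \eqref{half}, one of $a_+,b_+$ has integral at least $N_\infty/16$, with respect to $d\xi$, on the line $\xi+\eta=1$. Suppose that it is $a_+$. For large $T$ we deduce in turn:
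\begin{itemize}
\item $\int_{-1}^2a_+(\xi,\eta)\,d\xi\ge c$ for $2\le\eta\le4$, by \eqref{gain2};
\item $b_+(\xi,\eta)\ge c-\int_{-1}^4d(\xi',\eta)\,d\xi'$ on $[2,4]^2$, by the symmetric inequality and Cauchy--Schwarz, so that $b\ge c/2$ there, except for a set of values of $\eta$ of measure $o(1)$;
\item $a_+(\xi,\eta)\ge c-\int_2^4d(\xi,\eta')\,d\eta'$ on $[3,4]^2$, by \eqref{gain2} with $\eta_1=2$.
\end{itemize}
Thus $a>0$ and $b>0$ on $[3,4]^2$, outside a set of measure $o(1)$. This conclusion is symmetric in $a$ and $b$, so it holds in the other case as well. The same argument applied to $(-a,-b)$ shows that $a<0$ and $b<0$ on $[3,4]^2$ outside a set of measure $o(1)$. This is a contradiction.

\subsection{The case $1<p<2$}
Here $0<\alpha<1$. We first bound the tails of the solution. The barrier is modelled on the singular solution with separated variables of the fast $p$-Laplacian equation, see \cite{Vaz}.

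\begin{lemma}\label{tail}
For $|x|\ge2R$ one has $|a|+|b|\le C(\alpha)\,t^{p/\alpha}|x|^{-1-2/\alpha}$.
\end{lemma}

\begin{proof}
Put $y=x-R$. The solution vanishes for $y>t$. Choose $\kappa$ so large that $\kappa_1=\alpha\kappa^p/(\alpha+2)\ge3\kappa$. For $0<y\le t$ define
\[
\rho=\kappa_1t^{p/\alpha}y^{-1-2/\alpha},\qquad J=\kappa\, t^{1/\alpha}y^{-2/\alpha}.
\]
Then $0\le J\le\rho$, $\rho_x+g(J)=0$ and
\[
\rho_t+J_x=\frac{p\kappa_1-2\kappa}\alpha\,t^{1/\alpha}y^{-1-2/\alpha}\ge\frac\kappa\alpha\,t^{1/\alpha-1}y^{-2/\alpha}=|J_t| .
\]
Hence $\bar a=(\rho+J)/2$ and $\bar b=(\rho-J)/2$ satisfy \eqref{sys} with $\ge$ in place of $=$. On $y=t$ we have $b=0\le\bar b$. On $y=y_0$ we have $\bar a\ge\frac12\kappa_1y_0^{-1/\alpha}\ge\sup|a|$, if $y_0$ is small. Proposition~\ref{basic}(i), applied on the triangles $y_0\le y\le t\le T$, gives $a,b\le\rho$. The lemma follows by symmetry.
\end{proof}

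We now show that there are $\sigma,C>0$, depending only on $\alpha$, such that for large $T$
\begin{equation}\label{recursion}
N(4T)\le\max\bigl\{(1-\sigma)N(T),\ CT^{1-1/\alpha}\bigr\}.
\end{equation}
Since $1-1/\alpha<0$, iteration then gives $N(t)=O(t^{-k})$.

Write $N=N(T)$, which we may assume positive, and set $\ell=T^{p/2}N^{-\alpha/2}$. For large $T$ we have $\ell\ge2R$, and Lemma~\ref{tail} reads
\begin{equation}\label{tail2}
|a|+|b|\le C\,\frac N\ell\Bigl(\frac\ell{|x|}\Bigr)^{1+2/\alpha},\qquad T\le t\le4T,\quad |x|\ge\ell .
\end{equation}
We shall choose $M\ge1$, $\varepsilon\le1/(32M)$ and $\sigma\le1/8$, in this order. If $\ell>\varepsilon T/2$, then $N\le C(\varepsilon)T^{1-1/\alpha}$ and \eqref{recursion} holds. So it is enough to derive a contradiction from
\begin{equation}\label{absurd}
\ell\le\varepsilon T/2,\qquad N(4T)\ge(1-\sigma)N .
\end{equation}
Put $X=M\ell$, so that $2X\le T$. For $\tau\in[T,2T]$ let $\Gamma_\tau$ be the characteristic segment $x=-X+t-\tau$, $\tau\le t\le\tau+2X$.

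\medskip
$\bullet$\quad\textbf{Both signs occur on $\Gamma_\tau$.} We integrate \eqref{cancel} over the triangle bounded by $\Gamma_\tau$, $t=\tau$ and $x=X$. By \eqref{tail2}, the mass outside $[-X,X]$ at time $\tau$ and the flux through $x=X$ are both at most $CM^{-2/\alpha}N$. By \eqref{half} and \eqref{absurd}, the loss due to $d$ is at most $\sigma N/2$. Therefore
\[
2\int_{\Gamma_\tau}b_+\,dt\ge\Bigl(\frac12-\sigma-CM^{-2/\alpha}\Bigr)N .
\]
The same holds for $b_-$. We fix $M$ so large that
\begin{equation}\label{signs}
\int_{\Gamma_\tau}b_\pm\,dt\ge N/8 .
\end{equation}

\medskip
$\bullet$\quad\textbf{Upper bound for a dissipation.} Let $\lambda=\varepsilon N/\ell$. Define $h$ by $h(0)=0$ and $h'(r)=\max\{-1,\min\{1,r/\lambda\}\}$, and put
\[
Q=g(a-b)\bigl(h'(a)-h'(b)\bigr)\ge0 .
\]
We have $0\le|r|-h(r)\le\min\{|r|,\lambda\}$. Hence \eqref{entropy}, \eqref{absurd} and \eqref{tail2} give
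\begin{equation}\label{Qupper}
\int_T^{4T}\!\!\int_\R Q\,dx\,dt\le2\sigma N+CN\int_\R\min\{\varepsilon,|y|^{-1-2/\alpha}\}\,dy\le\bigl(2\sigma+C\varepsilon^{2/(p+1)}\bigr)N .
\end{equation}

\medskip
$\bullet$\quad\textbf{Lower bound.} We claim that, with $c>0$ depending only on $\alpha$,
\begin{equation}\label{Qlower}
\int_{\Gamma_\tau}Q\,dt\ge c\,\varepsilon^{1/p}\,\frac NT .
\end{equation}
Suppose first that $a\le\lambda/2$ on all of $\Gamma_\tau$. Where $b\ge\lambda$ we have $Q\ge\frac12(b/2)^p$. By \eqref{signs}, the integral of $b$ over this set is at least $N/8-2X\lambda\ge N/16$. H\"older's inequality gives
\[
\int_{\Gamma_\tau}Q\,dt\ge cN^p\ell^{-\alpha}=c\,\frac NT\Bigl(\frac T\ell\Bigr)^{p+1}\ge c\,\frac NT .
\]
The case $a\ge-\lambda/2$ on all of $\Gamma_\tau$ is symmetric.

In the remaining case $a$ runs through the whole interval $[-\lambda/2,\lambda/2]$. Let $Y$ be the part of $\Gamma_\tau$ where $|a|\le\lambda/2$. By \eqref{sys}, $\int_Y|a-b|^p\,dt\ge2\lambda$. The points where $|a-b|^p<\lambda/(2X)$ contribute at most $\lambda$ to this integral. On $Y$ we also have $|h'(a)-h'(b)|\ge\min\{|a-b|/\lambda,\,1/2\}$. Hence
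\[
\int_{\Gamma_\tau}Q\,dt\ge\min\Bigl\{\Bigl(\frac\lambda{2X}\Bigr)^{1/p},\frac\lambda2\Bigr\}\ge\min\Bigl\{\Bigl(\frac\varepsilon{2M}\Bigr)^{1/p},1\Bigr\}\frac NT ,
\]
where we used $N/\ell^2=(N/T)^p$ and \eqref{absurd}. This proves \eqref{Qlower}.

\medskip
We integrate \eqref{Qlower} over $\tau\in[T,2T]$ and compare with \eqref{Qupper}:
\[
c\,\varepsilon^{1/p}\le2\sigma+C\varepsilon^{2/(p+1)} .
\]
Since $1/p<2/(p+1)$, this fails if first $\varepsilon$ and then $\sigma$ are chosen small enough. Thus \eqref{recursion} holds, and Theorem~\ref{th3} is proved. \qed

\appendix
\section{Proof of Lemma~\ref{operator}}\label{App}

Put $v=\alpha|m|^\alpha\ee^{-\alpha y}$. From \eqref{defT} we compute
\begin{equation}\label{Kform}
\begin{gathered}
K=\frac{mv}{(1+v)^{1+1/\alpha}}=\partial_y\frac m{(1+v)^{1/\alpha}},\\
\partial_mK=\frac{(1+\alpha)v}{(1+v)^{2+1/\alpha}},\qquad \partial_yK=\frac{v-\alpha}{1+v}\,K .
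\end{gathered}
\end{equation}
Hence $K$ is non-decreasing in $m$, and
\begin{equation}\label{Kmass}
\int_\R K(m,y)\,dy=m,\qquad \int_\R|K(m,y)-K(\tilde m,y)|\,dy=|m-\tilde m| .
\end{equation}
For $|m|\le M$ we have $|K|\le|m|\min\{v,v^{-1/\alpha}\}\le C\ee^{-|y|}$ and $|\partial_yK|\le\alpha|K|$. Therefore $\T f$ is well defined and of class $C^1$, and it may be differentiated under the integral sign.

Property (i) follows from the monotonicity of $K$ and the first identity in \eqref{Kmass}. The second identity gives, for $r>0$,
\begin{align*}
\int_\R|\T f(L+r)-\T f(L)|\,dL&\le\iint|K(f(\ell+r),\ell-L)-K(f(\ell),\ell-L)|\,dL\,d\ell\\
&=\int_\R|f(\ell+r)-f(\ell)|\,d\ell\le r\,\tv f .
\end{align*}
Dividing by $r$ and letting $r\to0$, we obtain (ii).

By \eqref{Kform}, both $\partial_mK$ and $\partial_y\partial_mK$ are bounded. So, for $|m|,|\tilde m|\le M$,
\[
|K(m,y)-K(\tilde m,y)|+|\partial_yK(m,y)-\partial_yK(\tilde m,y)|\le C\min\{|m-\tilde m|,\ee^{-|y|}\}.
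\]
We use the first term of the minimum for $|y|\le D$ and the second for $|y|>D$. The left-hand side of (iii) is then at most $C(1+D)\ee^{-D}\le C\ee^{-D/2}$. \qed

\end{document}
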